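\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\cZ{\mathcal Z}
\newcommand\cO{\mathcal O}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\spn{\operatorname{span}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{Weyl tensors with the most orthogonal complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a point where the Weyl tensor of a Riemannian $2n$-manifold, $n\ge3$, is nonzero, we show that the values of local orthogonal complex structures depend on at most $\binom{n-1}{2}+1$ complex parameters. The Calabi--Eckmann structures on $S^3\times S^{2n-3}$ attain this bound, and for $n\ge5$ we find all Weyl tensors and all metrics that attain it. In dimension six we prove that the curvature condition for integrability has either infinitely many solutions or at most twenty up to sign, and that twenty occurs. The proofs use the contact geometry of isotropic planes, moving frames, and a prolongation of cubic relations among spinors.
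\end{abstract}

\maketitle

\section{Introduction}

An \emph{orthogonal complex structure} (OCS) on a Riemannian manifold $(M^{2n},g)$ is an integrable almost complex structure $J$ that preserves $g$. Its value at a point lies in the projective manifold $\cZ_n=\mathrm O(2n)/\mathrm U(n)$, of complex dimension $\binom n2$. By an identity of Gray \cite{Gray}, this value satisfies
\begin{equation}\label{E:Gray}
W(x,y,z,w)=0\qquad\text{for all }x,y,z,w\text{ of type }(1,0),
\end{equation}
where $W$ is the Weyl tensor. Let $Z(W)\subset\cZ_n$ be the variety of solutions of \eqref{E:Gray}. It is all of $\cZ_n$ exactly when $W=0$ \cite{OR}, and on a conformally flat manifold every point of $\cZ_n$ is the value of a local OCS. One is led to ask: \emph{If $W\ne0$, how many orthogonal complex structures can there be, and which metrics have the most?}

This is a quantitative form of the problem, studied by Salamon \cite{Sal96}, of describing the OCSs of a given metric through its curvature. For $n=2$ the answer is classical. For each orientation, \eqref{E:Gray} is a quartic equation on $\C\PP^1$, so either it holds identically or it has at most two pairs $\pm J$ of solutions \cite{Sal91,SV}. For $n\ge3$ the system is overdetermined, and it has mostly been analysed for particular metrics. Burstall and Rawnsley \cite{BR} described $Z(W)$ for inner symmetric spaces (see also \cite{BMGR}). Invariant OCSs on some six-dimensional nilmanifolds were found in \cite{AGS}, the flat case is treated in \cite{BSV,KYZ,WYZ}, and compactness results for spaces of OCSs appear in \cite{Khan}. We know of no earlier sharp bound, for $n\ge3$, that applies to every nonzero Weyl tensor.

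\begin{defn}
For $p\in M$, let $O_p\subset Z(W_p)$ be the set of values at $p$ of the OCSs defined near $p$. Let $\delta(p)$ be the complex dimension of the Zariski closure of $O_p$.
\end{defn}

Our first result holds in all dimensions $2n\ge6$.

\begin{theorem}\label{T:dim}
Let $n\ge3$. Every nonzero algebraic Weyl tensor $W$ on $\R^{2n}$ satisfies
\[
\dim_\C Z(W)\le d(n):=\binom{n-1}{2}+1 .
\]
Hence $\delta(p)\le d(n)$ wherever $W_p\neq0$. Both bounds are attained by a product of round spheres $S^3\times S^{2n-3}$.
\end{theorem}

In this example the complex structures are even global: they are the Calabi--Eckmann structure \cite{CE} and its images under isometries.

There is a second, less familiar, family of extremals. For a subspace $F\subset\R^{2n}$, let $R_F$ be the curvature tensor of constant curvature $1$ on $F$, pulled back to $\R^{2n}$ by orthogonal projection. If $I$ is an orthogonal complex structure on $F$, define $R_{F,I}$ in the same way from the K\"ahler curvature tensor of constant holomorphic curvature $1$. Write $M^k(\kappa)$ for the simply connected $k$-dimensional space form of curvature $\kappa$, and $N^4(\kappa)$ for $\C\PP^2$ or $\C\mathbb H^2$ with holomorphic curvature $\kappa\ne0$.

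\begin{theorem}\label{T:class}
Let $n\ge5$, and consider the following tensors and models:
\[
\renewcommand\arraystretch{1.25}
\begin{array}{|c|c|c|c|}\hline
\text{Type}&\dim F&\text{Tensor }T&\text{Model}\\ \hline\hline
\mathrm I&3&R_F&M^3(\kappa)\times M^{2n-3}(\kappa'),\quad \kappa+\kappa'\ne0\\
\mathrm{II}&4&R_F-R_{F,I}&N^4(\kappa)\times M^{2n-4}(-\kappa),\quad\kappa\ne0\\ \hline
\end{array}
\]
\begin{enumerate}
\item[(a)] A nonzero Weyl tensor has $\dim_\C Z(W)=d(n)$ if and only if it is a multiple of the Weyl part of one of the tensors $T$.
\item[(b)] Let $(M^{2n},g)$ be connected and not locally conformally flat. Then $\delta\ge d(n)$ everywhere if and only if $W$ has no zeros and the metric $|W|\,g$ is locally isometric to one of the models. If in addition $M$ is compact and simply connected, then it is conformal to a product of round spheres $S^3\times S^{2n-3}$.
\end{enumerate}
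\end{theorem}

In dimensions six and eight the bound is also attained by $\C\PP^3$ and $\C\PP^4$ (Example \ref{X:CP}). We do not classify the extremals in these two dimensions.

At the other extreme, $Z(W)$ may be finite. The four-dimensional count has the following sharp analogue in dimension six.

\begin{theorem}\label{T:six}
Let $W$ be an algebraic Weyl tensor on $\R^6$. If $Z(W)$ is finite, then it consists of at most twenty pairs $\pm J$. There are exactly twenty pairs for
\begin{equation}\label{E:hex}
W=\sum_{i\in\mathbb Z/6}(-1)^i(\varepsilon_i\wedge\varepsilon_{i+1})^2,
\end{equation}
where $\{\varepsilon_i\}$ is an orthonormal basis.
\end{theorem}

Theorem \ref{T:six} bounds the number of values of OCSs at any point where $Z(W)$ is finite. Its sharpness concerns the curvature condition \eqref{E:Gray}: we do not claim that all twenty solutions can be integrable. The number twenty arises as $\dim S^3\C^4$, since we show that the cubes of the spinors representing the solutions are linearly independent.

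Section \ref{S:planes} rewrites \eqref{E:Gray} in terms of isotropic $2$-planes and proves Theorem \ref{T:dim}. In Section \ref{S:tensors} we show that a component of maximal dimension is governed by a curve of null lines, and we list the possible curves. The moving frame argument there is of the kind used by Bryant \cite{Bry} for rigidity of Schubert cycles. The extremal metrics are determined in Section \ref{S:metrics}, and Theorem \ref{T:six} is proved in Section \ref{S:six}. Two auxiliary facts are proved in the appendices.

\medskip
\noindent{\bf Conventions:} Throughout, $n\ge3$ and $V=\R^{2n}\otimes\C$. The complex bilinear extension $(\cdot,\cdot)$ of the metric identifies $V$ with $V^*$, and $Q\subset\PP(V)$ is the quadric of null lines. Sending $J$ to its $i$-eigenspace identifies $\cZ_n$ with the variety of isotropic $n$-planes $U\subset V$. Its two components are $\cZ_n^\pm$, and $J\mapsto-J$ is complex conjugation. Dimensions of varieties are complex. Curvature tensors are symmetric forms on $\Lambda^2V$, with $R(x,y,x,y)=R(x\wedge y,x\wedge y)$ positive on the sphere. Symmetric products are $ab=\frac12(a\otimes b+b\otimes a)$.

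\section{Isotropic planes and the dimension bound}\label{S:planes}

\subsection{Curvature on isotropic planes}

Let $X\subset\PP(\Lambda^2V)$ be the variety of isotropic $2$-planes. It is the adjoint variety of $\mathfrak{so}(V)$, and is irreducible of dimension $4n-7$. An algebraic curvature tensor $R$ defines a section of $\cO_X(2)$ by
\[
K_R(x\wedge y)=R(x,y,x,y).
\]
Terms containing the metric vanish on isotropic subspaces, so $K_R=K_W$, where $W$ is the Weyl part of $R$. The complexified Weyl tensors form an irreducible $\mathfrak{so}(V)$-module, and the map $W\mapsto K_W$ is nonzero by Example \ref{X:types} below. Hence this map is injective. A curvature tensor on $U$ is determined by its values $R(x,y,x,y)$, so
\begin{equation}\label{E:Fano}
U\in Z(W)\iff K_W\text{ vanishes on }\Gr(2,U)\subset X.
\end{equation}

For a reduced curve $C\subset Q$, put
\[
Y^\pm_C=\{U\in\cZ^\pm_n:\PP(U)\cap C\ne\emptyset\},\qquad
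D_C=\{\sigma\in X:\PP(\sigma^\perp)\cap C\ne\emptyset\}.
\]
The members of $\cZ_n^\pm$ through a given null vector form a component of $\cZ_{n-1}$. So if $C$ is irreducible, then $Y_C^\pm$ is irreducible of dimension at most $d(n)$. Equality holds, because a general such member through a point of $C$ does not contain $C$.

\begin{example}\label{X:types}
Consider the tensors $T$ of Theorem \ref{T:class}, for any $n\ge3$. In type I put $E=F_\C$. In type II let $E\subset F_\C$ be the $i$-eigenspace of $I$. Let $C=\PP(E)\cap Q$, which is a smooth conic in type I and a line in type II.

In type I, $K_T(\sigma)$ is the Gram determinant of the projection of $\sigma$ to $E$. If $\sigma$ is orthogonal to a null vector $0\ne e\in E$, this projection lies in the degenerate plane $e^\perp\cap E$, so $K_T(\sigma)=0$.

In type II, let $\omega=\varepsilon_1\wedge\varepsilon_2+\varepsilon_3\wedge\varepsilon_4$ be the K\"ahler form, and let $\varphi=(\varepsilon_1-i\varepsilon_2)\wedge(\varepsilon_3-i\varepsilon_4)\in\Lambda^2E$. On decomposable bivectors we have
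\begin{equation}\label{E:cx}
R_{F,I}=\tfrac14(R_F+3\omega^2),\qquad R_F=\omega^2+\varphi\bar\varphi .
\end{equation}
Hence $K_T=\frac34\varphi\bar\varphi$.

In both types, $K_T$ vanishes on $D_{C\cup\bar C}$, and $C\cup\bar C$ has degree two. Moreover $K_T\neq0$: with $F$ spanned by the first basis vectors, evaluate it on $(\varepsilon_1+i\varepsilon_5)\wedge(\varepsilon_3+i\varepsilon_6)$. So the Weyl part $W$ of $T$ is nonzero, and $Z(W)\supset Y_C^\pm$ by \eqref{E:Fano}.
\end{example}

\begin{example}\label{X:models}
Let $G=F^\perp$. The metrics of $F$ and $G$ pull back to opposite quadratic forms on an isotropic plane, so $K_{R_F}=K_{R_G}$. The models of Theorem \ref{T:class} have curvature $\kappa R_F+\kappa'R_G$ and $\kappa R_{F,I}-\kappa R_G$. Their Weyl tensors are therefore the Weyl parts of $(\kappa+\kappa')T$ and $-\kappa T$ respectively. The models are symmetric spaces, so Proposition \ref{P:sym} gives $\delta=\dim Z(W)\ge d(n)$.
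\end{example}

\begin{example}\label{X:CP}
For $\C\PP^n$, the section $K_W$ is a multiple of the square of the K\"ahler form. This form vanishes on $S\oplus\overline{S'}$ for every unitary splitting $T^{1,0}=S\oplus S'$. By Proposition \ref{P:sym}, $\delta\ge\lfloor n^2/4\rfloor$. This number equals $d(n)$ when $n=3$ or $4$.
\end{example}

\subsection{The bound}

Tangent vectors to $X$ at $\sigma$ are the maps $\phi\colon\sigma\to V/\sigma$ with $(\phi x,x)=0$ for all $x\in\sigma$. The hyperplanes $\operatorname{Hom}(\sigma,\sigma^\perp/\sigma)$ form the invariant contact structure of $X$. The action of $\mathfrak{so}(V)$ identifies the cotangent spaces of $X$ and $\cZ_n$ with subspaces of $\mathfrak{so}(V)^*=\Lambda^2V$:
\[
T^*_\sigma X=\sigma\wedge\sigma^\perp,\qquad T^*_U\cZ_n=\Lambda^2U .
\]
Here $x\wedge y$ takes the value $(\xi x,y)$ on $\xi\in\mathfrak{so}(V)$. The contact hyperplane is the annihilator of $\Lambda^2\sigma$.

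\begin{prop}\label{P:bound}
Let $W\ne0$, and let $Y$ be an irreducible component of $Z(W)$. Then $\dim Y\le d(n)$. If equality holds and $n\ge5$, then the conormal space of $Y$ at a general point $U$ is $e\wedge L$, where $L\subset U$ is a hyperplane and $0\ne e\in L$.
\end{prop}

\begin{proof}
The variety $\widetilde Y=\{(\sigma,U):U\in Y,\ \sigma\subset U\}$ is irreducible of dimension $\dim Y+2n-4$. Its image $D\subset X$ lies in $\{K_W=0\}$, so it has codimension $k\ge1$. Let $\sigma$ be a general point of $D$. The fibre $Y_\sigma=\{U\in Y:U\supset\sigma\}$ satisfies
\[
\dim Y=\dim Y_\sigma+2n-3-k.
\]
Let $\tau$ be the smallest subspace with $\sigma\subset\tau\subset\sigma^\perp$ such that $\sigma\wedge\tau$ contains the conormal space of $D$ at $\sigma$. If $\tau=\sigma$ for general $\sigma$, then $D$ is tangent to the contact distribution and hence to its brackets, which contradicts $k\ge1$. So $\dim\tau\ge3$.

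Let $U\in Y_\sigma$. Since $\Gr(2,U)\subset D$, every conormal vector annihilates $\operatorname{Hom}(\sigma,U/\sigma)$. Write such a vector as $x_1\wedge y_1+x_2\wedge y_2$, with $x_1,x_2$ a basis of $\sigma$. Then $y_1,y_2\in U^\perp=U$. Thus $\tau\subset U$, so $Y_\sigma$ embeds in $\cZ_{n-\dim\tau}$, and
\[
\dim Y\le\binom{n-\dim\tau}{2}+2n-3-k\le\binom{n-3}{2}+2n-4=d(n).
\]

Suppose that equality holds and $n\ge5$. Then $k=1$ and $\dim\tau=3$. Let $(\sigma,U)$ be a general point of $\widetilde Y$. Let $\nu\in\sigma\wedge\tau=\Lambda^2\tau$ span the conormal line of $D$, and let $N_U\subset\Lambda^2U$ be the conormal space of $Y$, of dimension $n-2$. If $\xi\in\mathfrak{so}(V)$ is tangent to $Y$ at $U$, then it is tangent to $\widetilde Y$ at $(\sigma,U)$, because $\widetilde Y$ is the full preimage of $Y$ in the flag manifold. So $\xi$ is tangent to $D$ at $\sigma$, and $\nu(\xi)=0$. Hence $\nu\in N_U$. As an element of $\Lambda^2\tau$, the bivector $\nu$ is decomposable and its plane meets $\sigma$ nontrivially.

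It follows that, for general $U\in Y$, a general line in $\PP(U)$ meets some line of the family $\PP(N_U)\cap\Gr(2,U)$. The lines meeting a given line have codimension $n-3$ in $\Gr(2,U)$. So this family has dimension at least $n-3=\dim\PP(N_U)$, and every element of $N_U$ is decomposable. A linear space of decomposable bivectors either has a common factor or is $\Lambda^2$ of a $3$-dimensional space. The second case would require $n=5$, and it is impossible because a general line in $\PP^4$ misses a given plane. So $N_U=e\wedge L$.
\end{proof}

Theorem \ref{T:dim} follows from Proposition \ref{P:bound} and Example \ref{X:models}.

\section{The extremal Weyl tensors}\label{S:tensors}

In this section $n\ge5$ and $W\ne0$.

\begin{prop}\label{P:curve}
Every component $Y$ of $Z(W)$ of dimension $d(n)$ equals $Y_C^+$ or $Y_C^-$ for some irreducible curve $C\subset Q$.
\end{prop}

\begin{proof}
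Proposition \ref{P:bound} gives a rational map $Y\dashrightarrow Q$, $U\mapsto[e]$. Near a general point of $Y$, choose a holomorphic basis $e_1,\dots,e_n$ of $U$ with $e_1=e$ and $L=\spn\{e_1,\dots,e_{n-1}\}$. Choose also a dual basis $f_1,\dots,f_n$ of an isotropic complement. Write
\[
de_i=\sum_j\theta_{ij}e_j+\sum_j\omega_{ij}f_j,\qquad \omega_{ij}=(de_i,e_j)=-\omega_{ji}.
\]
Then $d\omega_{ij}=\sum_k(\theta_{ik}\wedge\omega_{kj}+\theta_{jk}\wedge\omega_{ik})$. The shape of the conormal space means that $\omega_{1j}=0$ for $j<n$, and that $\omega_{1n}$ and the $\omega_{jk}$ with $2\le j<k\le n$ form a coframe on $Y$. Differentiating, and writing $\equiv$ for congruence modulo $\omega_{1n}$, we get
\begin{equation}\label{E:Cartan}
\sum_{k\ge2,\ k\ne j}\theta_{1k}\wedge\omega_{kj}\equiv0,\qquad 2\le j\le n-1.
\end{equation}
Fix $k\ge2$. By Cartan's lemma, modulo $\omega_{1n}$ the form $\theta_{1k}$ lies in $\Omega_j=\spn\{\omega_{lj}:l\ge2\}$ for each $j\in\{2,\dots,n-1\}\setminus\{k\}$. We have $\Omega_i\cap\Omega_j=\C\omega_{ij}$ for $i\neq j$, and any three of these spaces meet in zero. So $\theta_{1k}\equiv0$ if $n\ge6$ or $k=n$.

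If $n=5$, we are left with $\theta_{12}\equiv c_2\omega_{34}$, $\theta_{13}\equiv c_3\omega_{42}$ and $\theta_{14}\equiv c_4\omega_{23}$. Then \eqref{E:Cartan} reads $c_2+c_3=c_3+c_4=c_4+c_2=0$, so these forms vanish modulo $\omega_{1n}$ as well.

Thus $de_1\equiv\theta_{11}e_1$, while $(de_1,e_n)=\omega_{1n}\ne0$. The map $U\mapsto[e]$ therefore has rank one, and the closure of its image is an irreducible curve $C$. So $Y$ is contained in $Y_C^+$ or $Y_C^-$, which is irreducible of the same dimension.
\end{proof}

\begin{lemma}\label{L:degree}
If $K_W$ vanishes on $D_C$ for a reduced curve $C\subset Q$, then $\deg C\le2$. If $\deg C=2$, then $C$ determines $W$ up to scale.
\end{lemma}

\begin{proof}
A vector $x\ne0$ in an isotropic $3$-space $\tau$ defines a line $\ell=\{\sigma:x\in\sigma\subset\tau\}$ on $X$. We choose $x$ and $\tau$ generally.

The points $[x]\in Q$ orthogonal to a given tangent line of $C$ have codimension two in $Q$. So $\PP(x^\perp)$ meets $C$ transversally, in $m=\deg C$ distinct smooth points $[e_1],\dots,[e_m]$. The secant variety of $C$ has dimension at most $3<\dim Q$, so it does not contain $[x]$. Hence the $e_i$ are nonzero and pairwise independent in $x^\perp/x$. The bivectors of isotropic planes span $\Lambda^2(x^\perp/x)$, so the functionals $(e_i,\cdot)$ remain nonzero and pairwise independent on the plane $\tau/x$. Their kernels give $m$ distinct points of $\ell\cap D_C$. Since $K_W|_\ell$ is a nonzero quadratic form, $m\le2$.

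Suppose that $m=2$. The general line $\ell$ misses the components of $D_C$ of codimension at least two. So the reduced divisorial part of $D_C$ has degree at least two on $\ell$. As $\operatorname{Pic}X$ is generated by $\cO_X(1)$, this part is the whole divisor of $K_W$. It determines $K_W$, and hence $W$, up to scale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}(a)]
One direction is Example \ref{X:types}. Conversely, suppose that $\dim Z(W)=d(n)$, and take a component $Y^\pm_C$ as in Proposition \ref{P:curve}. If $\sigma\in X$ is orthogonal to $[e]\in C$, then $\sigma+\C e$ is isotropic of dimension less than $n$, so it lies in members of both $\cZ_n^+$ and $\cZ_n^-$. Thus $K_W$ vanishes on $D_C$. As $W$ is real, $K_W$ also vanishes on $D_{\bar C}$. Lemma \ref{L:degree} gives $\deg(C\cup\bar C)\le2$.

The quadric $Q$ has no real points, so it contains no line equal to its own conjugate. Two possibilities remain.
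\begin{enumerate}
\item $C=\bar C$ is a smooth conic. It spans the complexification of a real $3$-space $F$, so $C=\PP(F_\C)\cap Q$.
\item $C=\PP(E)$ is a line. Then $E\oplus\bar E=F_\C$ for a real $4$-space $F$, and $E$ is the $i$-eigenspace of an orthogonal complex structure $I$ on $F$.
\end{enumerate}
These are the curves of Example \ref{X:types}. By the second part of Lemma \ref{L:degree}, $W$ is a multiple of the Weyl part of the corresponding tensor $T$.
\end{proof}

Lemma \ref{L:degree} also shows that no further curve can be added to $C\cup\bar C$. So for $W$ of type I or II, the only components of $Z(W)$ of dimension $d(n)$ are $Y_C^\pm$ and $Y_{\bar C}^\pm$.

\section{The extremal metrics}\label{S:metrics}

\subsection{Local structure}

\begin{prop}\label{P:local}
Let $n\ge5$. If $W$ has no zeros and $\delta=d(n)$ everywhere, then $g$ is locally conformal to a model of type I or II.
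\end{prop}

\begin{proof}
By Theorem \ref{T:class}(a), $W/|W|$ takes values in finitely many $\mathrm O(2n)$-orbits. So locally there is a smooth orthonormal frame in which it is constant. This gives smooth subbundles $F$, $G=F^\perp$ and $E$, as in Example \ref{X:types}, and
\begin{equation}\label{E:R}
R=\mu T+g\wedge P .
\end{equation}
Here $\mu$ is a function without zeros, $P$ is a symmetric tensor, and
\[
(g\wedge P)(x,y,z,w)=(x,z)P(y,w)+(y,w)P(x,z)-(x,w)P(y,z)-(y,z)P(x,w).
\]

\emph{Step 1: the derivative of $E$.} For sections $e$ of $E$ and $y$ of $G_\C$, the expression $(\nabla_xe,y)$ is tensorial. Write it as $(x,\Phi(e,y))$, and fix a point $p$.

The set $O_p$ is stable under conjugation, so its Zariski closure contains $Y=Y_C^+$ or $Y=Y_C^-$, where $C=\PP(E)\cap Q$. Let $Y^\circ\subset Y$ be the dense open set of those $U$ that have $\dim(U\cap E)=1$ and lie on no other component of $Z(W)$. Then $O_p\cap Y^\circ$ is Zariski dense in $Y$.

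The variety $Z(W)$ is constant in our frame. So an OCS whose value at $p$ lies in $Y^\circ$ stays in $Y^\circ$ near $p$, and its $i$-eigenbundle $U$ meets $E$ in a smooth line bundle. As $U$ is isotropic and involutive, the Koszul formula gives $(\nabla_xe,y)=0$ for sections $x,e,y$ of $U$. Therefore
\[
(x,\Phi(e,y))=0\qquad\text{for }x\in U,\quad 0\neq e\in U\cap E,\quad 0\neq y\in U\cap G_\C,
\]
first for $U\in O_p\cap Y^\circ$, and then by density for all $U\in Y^\circ$. The variety of all such quadruples $(U,x,e,y)$ with $U\in Y$ is irreducible, since it is a bundle with irreducible fibres over the product of the punctured null cones of $E$ and $G_\C$. So the equation holds on all of it.

Fix nonzero null vectors $e\in E$ and $y\in G_\C$. Every null $x\in\{e,y\}^\perp$ occurs in such a quadruple, and these $x$ span $\{e,y\}^\perp$. Hence $\Phi(e,y)\in\spn\{e,y\}$. The null cones of $E$ and $G_\C$ are irreducible and span these spaces. So a linear map on either space that has every null vector as an eigenvector is a scalar. Applying this to the $F$- and $G$-components of $\Phi$, we find linear forms $\alpha,\beta$ with
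\[
(\nabla_xe,y)=\alpha(y)(x,e)+\beta(e)(x,y),\qquad e\in E,\ y\in G_\C.
\]
Taking $x\in G$, and using $F_\C=E+\bar E$, we see that $G$ is integrable with umbilic leaves. For real $y\in G$, define $A_y\in\operatorname{End}F$ by $A_yu=-(\nabla_uy)_F$. Taking $x\in F$, we see that $A_y$ is a scalar in type I, and that $A_y=h(y)+k(y)I$ with $h,k$ real in type II.

\emph{Step 2: $k=0$ in type II.} Put $T'=\mu T$. The second Bianchi identity applied to \eqref{E:R} gives
\begin{equation}\label{E:Bianchi}
\sum_{\rm cyc}(\nabla_aT')(b,c,v,w)=\sum_{\rm cyc}\big[(a,v)B(b,c,w)-(a,w)B(b,c,v)\big].
\end{equation}
The sums are cyclic in $a,b,c$, and $B(b,c,w)=(\nabla_bP)(c,w)-(\nabla_cP)(b,w)$.

The tensor $T'$ vanishes if one of its arguments lies in $G$, so $\nabla_aT'$ vanishes if two do. Take orthonormal $y,z\in G$ and $u,u'\in F$, and substitute $(z,y,u,z,u')$ for $(a,b,c,v,w)$. This yields $B(y,u,u')=\gamma\,(u,u')$, where $\gamma=B(z,y,z)$.

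Now substitute $(y,u,v,u',v')$ with $u,v,u',v'\in F$, and put $\sigma=u\wedge v$, $\sigma'=u'\wedge v'$. Letting endomorphisms act on bivectors as derivations, we get
\[
(\nabla_yT')(\sigma,\sigma')-T'(A_y\sigma,\sigma')=-2\gamma\,(\sigma,\sigma').
\]
So $k(y)\,T(I\sigma,\sigma')$ is symmetric in $\sigma,\sigma'$. It is also skew, because $T$ is invariant under the unitary group of $(F,I)$. Hence it vanishes. But $I\varphi=2i\varphi$ and $T(\varphi,\bar\varphi)=R_F(\varphi,\bar\varphi)\ne0$, since a K\"ahler curvature tensor annihilates $\varphi$. So $k=0$.

\emph{Step 3: $g$ is conformal to a product.} Now $F$ and $G$ are both integrable with umbilic leaves. In product coordinates, this says that the conformal class of $g|_F$ is constant along $G$, and vice versa (cf.\ \cite{PR}). After a conformal change, $g=g_1+f^2g_2$, where $g_1,g_2$ are metrics on the factors and $f$ is a positive function on the product. Equation \eqref{E:R} persists under conformal changes, with new $\mu$ and $P$.

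Let $u,v\in F$ and $y,z\in G$ be orthonormal, with $u$ lifted from the first factor. The leaves of $F$ are totally geodesic, so $P(u,y)=R(v,u,v,y)=0$. Hence $R(z,y,z,u)=P(y,u)=0$. Since $\nabla_yu=u(\log f)\,y$, this curvature component equals $\pm y(u(\log f))$. So $f$ is a product of functions on the two factors. After another conformal change, $g$ is a Riemannian product.

\emph{Step 4: the factors.} The mixed components of \eqref{E:R} now vanish, which forces $P=\frac\lambda2(g|_G-g|_F)$ for some function $\lambda$. The two factors therefore have curvature tensors
\[
R_1=\mu T-\lambda R_F,\qquad R_2=\lambda R_G .
\]
By Schur's lemma, $\lambda$ is constant. In type I, Schur's lemma also makes $\mu$ constant, and we obtain $M^3(\mu-\lambda)\times M^{2n-3}(\lambda)$.

In type II, $R_1=(\mu-\lambda)R_F-\mu R_{F,I}$ is Einstein with scalar curvature $6\mu-12\lambda$, so $\mu$ is again constant. By \eqref{E:cx}, $R_1$ differs from $-\frac34\mu\,\omega\otimes\omega$ by constant multiples of $R_F$ and of the volume form. The second Bianchi identity gives $d\omega\otimes\omega+\omega\wedge\nabla\omega=0$, where $\nabla\omega$ is viewed as a $1$-form with values in $\omega^\perp\subset\Lambda^2F$. The two terms vanish separately. Wedging with $\omega$ is injective on $1$-forms, so $\nabla\omega=0$ (compare \cite{Der}). The first factor is thus K\"ahler. Then $R_1$ annihilates $\varphi$, so $\mu=\lambda$, and we obtain $N^4(-\lambda)\times M^{2n-4}(\lambda)$.
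\end{proof}

\subsection{Global structure}

\begin{proof}[Proof of Theorem \ref{T:class}(b)]
The number $\delta$ is conformally invariant, so one direction is Example \ref{X:models}.

Conversely, suppose that $\delta\ge d(n)$ everywhere, and let $\Omega$ be a component of $\{W\ne0\}$. The metric $|W|\,g$ depends only on the conformal class, and $|W|$ is constant on each model. By Theorem \ref{T:dim} and Proposition \ref{P:local}, $|W|\,g$ is locally isometric to a model on $\Omega$. In particular, its scalar curvature is constant.

Suppose that $\Omega\ne M$, and choose a small ball in $\Omega$ whose closure meets $\partial\Omega$ at a point $q$. Put $u=|W|^{(n-1)/2}$, so that $|W|\,g=u^{4/(2n-2)}g$. On the ball, the Yamabe equation has the form $\Delta u+cu=0$ with $c$ bounded. Since $u>0$ there and $u(q)=0$, Hopf's boundary point lemma shows that $u$ grows at least linearly along the inner normal at $q$. But $|W|$ is Lipschitz and $(n-1)/2>1$, a contradiction. So $\Omega=M$.

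If $M$ is compact and simply connected, then $(M,|W|\,g)$ is globally isometric to its model. The only compact models are products of two spheres of type I.
\end{proof}

\section{The six-dimensional case}\label{S:six}

\subsection{Spinors}

We use $\mathrm{Spin}(6)=\mathrm{SU}(4)$, as in \cite{AGS}. Let $H=\C^4$ with its Hermitian product $\ip\cdot\cdot$, linear in the first slot, so that $V=\Lambda^2H$. In this section, $\perp$ refers to $\ip\cdot\cdot$.

One component of $\cZ_3$ consists of the spaces $s\wedge H$ with $[s]\in\PP(H)$. Since $J$ and $-J$ have opposite orientations, the pairs $\pm J$ correspond to the points of $\PP(H)$. The isotropic planes in $s\wedge H$ are the spaces $s\wedge\ker\xi$, where $0\neq\xi\in H^*$ and $\xi(s)=0$. Under $\Lambda^2V\cong\mathfrak{sl}(H)$, such a plane corresponds to $s\otimes\xi$.

Real Weyl tensors $W$ correspond to totally trace-free Hermitian operators $\Psi$ on $S^2H$, by $K_W(s\otimes\xi)=\xi^2(\Psi(s^2))$. By \eqref{E:Fano}, $s\wedge H$ lies in $Z(W)$ exactly when the quadratic form $\Psi(s^2)$ on $H^*$ is divisible by $s$. So the pairs $\pm J$ in $Z(W)$ are the points of
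\[
S(\Psi)=\{[s]\in\PP(H):\Psi(s^2)\in sH\}.
\]
As $\dim S^3\C^4=20$, the bound in Theorem \ref{T:six} follows from the next statement.

\begin{prop}\label{P:cubes}
Let $H$ be a Hermitian space of dimension $3$ or $4$, and let $\Psi$ be a Hermitian operator on $S^2H$ for which $S=S(\Psi)$ is finite. Then the cubes $s^3$, $[s]\in S$, are linearly independent.
\end{prop}

We fix a vector $s$ for each point of $S$, and define $a_s$ by $\Psi(s^2)=sa_s$. Put
\[
b(t,s)=\ip{a_t}{s}-\ip{t}{a_s}=-\overline{b(s,t)}.
\]
The identity $\ip{\Psi(t^2)}{s^2}=\ip{t^2}{\Psi(s^2)}$ says that $\ip ts\,b(t,s)=0$. Call $s$ and $t$ \emph{adjacent} if $b(t,s)\ne0$. Then adjacent points are orthogonal, and no point is adjacent to itself.

For a unit vector $u\in H$, put $\Pi=u^\perp$. For $t\in\Pi$ write
\begin{equation}\label{E:split}
\Psi(t^2)=\Psi_\Pi(t^2)+u\,\chi(t)+q(t)\,u^2 .
\end{equation}
Here $\Psi_\Pi$ is a Hermitian operator on $S^2\Pi$, the map $\chi\colon\Pi\to\Pi$ is quadratic, and $q(t)=\ip{t^2}{\Psi(u^2)}$. Since $(S^2\Pi)^\perp=uH$, we have
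\begin{equation}\label{E:pole}
[u]\in S\iff q=0 .
\end{equation}
A point $[t]\in\PP(\Pi)$ lies in $S$ exactly when $q(t)=0$, $t\wedge\chi(t)=0$ and $[t]\in S(\Psi_\Pi)$.

\begin{lemma}\label{L:line}
A line $\PP(L)$ contains at most four points of $S$. If it contains four, then two of them are adjacent.
\end{lemma}

\begin{proof}
Split $S^2H=S^2L\oplus(L\otimes L^\perp)\oplus S^2L^\perp$. For $t\in L$, the condition $\Psi(t^2)\in tH$ splits accordingly into one quartic equation, some cubic equations and some quadratic equations. The quartic says that $t$ divides the $S^2L$-component $\Psi_L(t^2)$. If there are four solutions, the cubics and quadrics vanish identically. The quartic then does not, because $S$ is finite. So there are exactly four solutions.

Suppose that no two of them are adjacent, and let $a'_t$ be the projection of $a_t$ to $L$. Then $\ip{a'_t}{s}=\ip{t}{a'_s}$ for all $s,t$ among the four. Letting $s$ run over two of them, we see that $a'_t=At$ for a linear map $A$. The quadratic map $t\mapsto\Psi_L(t^2)-t\,At$ has four zeros on $\PP(L)$, so it vanishes. Then so does the quartic, a contradiction.
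\end{proof}

\begin{lemma}\label{L:prolong}
If $\sum_{t\in S}c_t\,t^3=0$, then
\[
\sum c_t\,t\otimes t\otimes a_t=0\qquad\text{and}\qquad\sum c_t\,t\otimes a_t\otimes a_t=0.
\]
\end{lemma}

\begin{proof}
We use the classical fact that a $3$-tensor which is symmetric in one pair of slots and skew in another is zero. Applying $1\otimes\Psi$ to the relation shows that $\sum c_t\,t\otimes t\otimes a_t$ is skew in the last two slots, so it vanishes. Applying $\Psi\otimes1$ to this new relation shows that $\sum c_t\,t\otimes a_t\otimes a_t$ is skew in the first two slots, so it vanishes too.
\end{proof}

\subsection{Independence of the cubes}

\begin{proof}[Proof of Proposition \ref{P:cubes}]
Suppose that $\sum c_t\,t^3=0$ and that $S'=\{t:c_t\ne0\}$ is nonempty.

\emph{Step 1: two points of $S'$ are adjacent.} Suppose not. The form $((t,a),(s,a'))\mapsto\ip as-\ip t{a'}$ on $H\oplus H$ is nondegenerate, and it vanishes on the span $\Lambda$ of the vectors $v_t=(t,a_t)$, $t\in S'$. So $\dim\Lambda\le4$. Four or fewer distinct points have independent cubes, so $S'$ is not collinear, by Lemma \ref{L:line}. Hence $\Lambda_0=\Lambda\cap(0\oplus H)$ has dimension at most one.

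The equation $\Psi(t^2)=ta$, for $(t,a)\in\Lambda$, is a system of quadrics on $\PP(\Lambda)=\PP^r$, where $r\le3$. Its solution set is finite: the solutions with $t\ne0$ are determined by $[t]\in S$, and those with $t=0$ form $\PP(\Lambda_0)$. So the solutions lie on a zero-dimensional complete intersection of $r$ quadrics. Such a scheme has Hilbert series $(1+z)^r/(1-z)$, so it imposes independent conditions on cubics. The cubes of the solutions are therefore linearly independent. But Lemma \ref{L:prolong} says that $\sum c_tv_t^3\in S^3\Lambda_0$, which is a nontrivial relation among them.

\emph{Step 2: common neighbours.} For $s\in S'$, let $N(s)$ be the set of points of $S'$ adjacent to $s$. As $b(t,s)$ is linear in $(t,a_t)$, Lemma \ref{L:prolong} gives
\[
\sum_t c_t\,b(t,s)\,t^2=0,\qquad \sum_t c_t\,b(t,s)\,b(t,s')\,t=0
\]
for all $s,s'\in S'$. Three distinct points have independent squares, and two distinct points are independent. Consequently:
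\begin{enumerate}
\item[(i)] $N(s)$ is empty or has at least four points;
\item[(ii)] $N(s)\cap N(s')$ is empty or has at least three points.
\end{enumerate}
By Step 1, some $N(s)$ is nonempty. For any such $s$, let $t,t'\in N(s)$ be distinct. By (ii), $N(t)\cap N(t')$ has at least three points, and they lie in $\{t,t'\}^\perp$. This is impossible if $\dim H=3$. So the proposition is proved in that case, and in particular $|S|\le\dim S^3\C^3=10$ there.

From now on $\dim H=4$. Choose $s'\in N(t)\cap N(t')$ other than $s$. Then $N(s)\cap N(s')$ has at least three points, and they lie in $\{s,s'\}^\perp=\spn\{t,t'\}$. Hence:
\begin{enumerate}
\item[(iii)] the line through any two points of $N(s)$ contains a third point of $N(s)$.
\end{enumerate}

\emph{Step 3: some $N(s)$ is not collinear.} Otherwise, take $s$ with $N(s)\neq\emptyset$. By (i) and Lemma \ref{L:line}, $N(s)$ consists of four points on a line $\PP(L)$. For $t\in N(s)$, Step 2 shows that $N(t)$ contains three points of $\PP(L^\perp)$. As $N(t)$ is collinear, $N(t)\subset\PP(L^\perp)$. So no two points of $N(s)$ are adjacent, contradicting Lemma \ref{L:line}.

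\emph{Step 4: conclusion.} Take $s$ with $N(s)$ not collinear, so that $N(s)$ spans $\Pi=s^\perp$. Call a line \emph{connecting} if it joins two points of $N(s)$. By (iii) and Lemma \ref{L:SG}, there are at least twelve connecting lines, and at least four through each point of $N(s)$.

Use \eqref{E:split} with $u=s/|s|$. By \eqref{E:pole}, $q=0$. On a connecting line $\PP(L)$, the component of $\chi$ orthogonal to $L$ is a quadratic form with three zeros, so $\chi(L)\subset L$. For $t_0\in N(s)$, the cubic $t\mapsto t_0\wedge t\wedge\chi(t)\in\Lambda^3\Pi$ therefore vanishes on four lines, and hence identically. As $N(s)$ spans $\Pi$, we get $t\wedge\chi(t)=0$ for all $t\in\Pi$.

It follows that $S(\Psi_\Pi)=S\cap\PP(\Pi)$. This set is finite, so by the case $\dim H=3$ it has at most ten points. Now apply \eqref{E:split} to the operator $\Psi_\Pi$ and the hyperplane $L\subset\Pi$ of a connecting line. The corresponding form $q$ on $L$ has three zeros, so it vanishes. By \eqref{E:pole}, the point $\PP(L^\perp\cap\Pi)$ lies in $S(\Psi_\Pi)$. Distinct lines give distinct points, so $S(\Psi_\Pi)$ has at least twelve points, a contradiction.
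\end{proof}

\subsection{Twenty solutions}

Let $e_1,\dots,e_4$ be a unitary basis of $H$. Define a totally trace-free Hermitian operator by
\[
\Psi(e_i^2)=0,\qquad \Psi(e_ie_j)=e_ke_l\quad\text{for }\{i,j,k,l\}=\{1,2,3,4\}.
\]
In coordinates, $\Psi(s^2)=sa$ reads
\[
s_ia_i=0,\qquad s_ia_j+s_ja_i=2s_ks_l .
\]
We sort the solutions by the number of nonzero coordinates of $s$.
\begin{itemize}
\item \emph{One.} Each of the four points $[e_i]$ is a solution, with $a=0$.
\item \emph{Two.} If these are $s_k,s_l$, the equation for $\{i,j\}$ fails.
\item \emph{Three.} Say $s_4=0$. Then $a=a_4e_4$, and the equations reduce to $s_i^2a_4=2s_1s_2s_3$ for $i=1,2,3$. The solutions are $[1:\pm1:\pm1:0]$. Permuting coordinates gives sixteen points in all.
\item \emph{Four.} Then $a=0$, and the remaining equations fail.
\end{itemize}
So $|S(\Psi)|=20$.

It remains to identify the Weyl tensor. Write $e_{ij}=e_i\wedge e_j$. Up to a common factor,
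\[
A_1=e_{12}+e_{34},\qquad B_1=i(e_{12}-e_{34})
\]
and their images $A_2,B_2,A_3,B_3$ under the powers of the cycle $(2\,3\,4)$ form a real orthonormal basis of $V$. Let $m_{ij}\in\mathfrak{sl}(H)$ interchange $e_i$ and $e_j$ and annihilate the other two basis vectors. Regard it as the linear form $s\otimes\xi\mapsto\xi_is_j+\xi_js_i$. Then
\[
K_W=2\sum_{i<j}s_is_j\xi_k\xi_l=m_{12}m_{34}+m_{13}m_{42}+m_{14}m_{23}.
\]
Computing the action on $\Lambda^2H$ gives, up to a common factor,
\[
m_{12}=B_2\wedge A_3+A_2\wedge B_3,\qquad m_{34}=B_2\wedge A_3-A_2\wedge B_3 .
\]
So $K_W$ is a multiple of the cyclic sum of $(B_2\wedge A_3)^2-(A_2\wedge B_3)^2$. In the basis $A_1,B_2,A_3,B_1,A_2,B_3$, this sum is \eqref{E:hex}, which is an algebraic curvature tensor with zero Ricci contraction. This completes the proof of Theorem \ref{T:six}.

\appendix

\section{Locally symmetric spaces}

The following is the standard twistor construction; compare \cite{OR,BR}.

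\begin{prop}\label{P:sym}
If $M$ is locally symmetric, then $O_p$ is Zariski dense in $Z(W_p)$.
\end{prop}

\begin{proof}
The metric is real-analytic, so it extends to a holomorphic metric with parallel curvature on a small contractible complexification $M_\C$ of a neighbourhood of $p$. The holonomy group is connected and fixes the curvature, so it preserves each irreducible component $Y$ of $Z(W_p)$. Parallel transport of the smooth locus of $Y$ gives a complex submanifold $\mathcal Y$ of the bundle $\pi$ of isotropic $n$-planes over $M_\C$.

The horizontal lift of $U$ at each $U\in\mathcal Y$ defines a distribution of rank $n$ on $\mathcal Y$. In a local basis $e_i$ of $U$, it is the common kernel of the forms $\eta_i=(d\pi,e_i)$ and $\omega_{ij}=(\nabla e_i,e_j)$. Modulo these forms, $d\eta_i=0$ because $\nabla$ is torsion-free, and $d\omega_{ij}=0$ because $R|_U=0$. So the distribution is integrable.

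Given a smooth point $U$ of $Y$, choose an $n$-dimensional complex submanifold of $\mathcal Y$ through $U$ whose tangent space projects onto a complement of $U$. The union of the leaves through it is locally the graph of an involutive isotropic distribution of rank $n$ on $M_\C$. Its restriction to $M$ is the $i$-eigenbundle of a local OCS with value $U$ at $p$.
\end{proof}

\section{Sylvester--Gallai configurations}

\begin{lemma}\label{L:SG}
Let $N\subset\C\PP^2$ be a finite non-collinear set such that each line joining two of its points contains a third. Then every point of $N$ lies on at least four such lines, and there are at least twelve such lines.
\end{lemma}

\begin{proof}
Each $p\in N$ lies off some connecting line, so it lies on at least three. Suppose that it lies on exactly three. Choose affine coordinates $(x,y)$ in which $p$ is the only point of $N$ at infinity and these three lines are vertical. The other points of $N$ are given by three finite sets $N_1,N_2,N_3\subset\C$ of $y$-values, each with at least two elements. After rescaling $y$ separately on each line, three points, one from each line, are collinear exactly when $y_1+y_2+y_3=0$. So $-N_1-N_2\subset N_3$ and $-N_3-N_2\subset N_1$. Hence the finite set $N_1$ is stable under translation by $y_2-y_2'\ne0$ for distinct $y_2,y_2'\in N_2$, which is impossible.

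If some connecting line has at least four points, there are thus at least $1+4\cdot3=13$ connecting lines. Otherwise each has exactly three points. Then $|N|\ge1+4\cdot2=9$, and the number of lines is $\frac13\binom{|N|}{2}\ge12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} E.~Abbena, S.~Garbiero and S.~Salamon, \emph{Almost Hermitian geometry on six dimensional nilmanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{30} (2001), 147--170.

\bibitem{BSV} L.~Borisov, S.~Salamon and J.~Viaclovsky, \emph{Twistor geometry and warped product orthogonal complex structures}, Duke Math. J. \textbf{156} (2011), 125--166.

\bibitem{Bry} R.~L.~Bryant, \emph{Rigidity and quasi-rigidity of extremal cycles in Hermitian symmetric spaces}, arXiv:math/0006186.

\bibitem{BMGR} F.~Burstall, O.~Mu\v skarov, G.~Grantcharov and J.~Rawnsley, \emph{Hermitian structures on Hermitian symmetric spaces}, J. Geom. Phys. \textbf{10} (1993), 245--249.

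\bibitem{BR} F.~Burstall and J.~Rawnsley, \emph{Twistor theory for Riemannian symmetric spaces}, Lecture Notes in Math. 1424, Springer, 1990.

\bibitem{CE} E.~Calabi and B.~Eckmann, \emph{A class of compact, complex manifolds which are not algebraic}, Ann. of Math. (2) \textbf{58} (1953), 494--500.

\bibitem{Der} A.~Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. \textbf{49} (1983), 405--433.

\bibitem{Gray} A.~Gray, \emph{Curvature identities for Hermitian and almost Hermitian manifolds}, T\^ohoku Math. J. \textbf{28} (1976), 601--612.

\bibitem{Khan} G.~Khan, \emph{On the Hermitian geometry of $k$-Gauduchon orthogonal complex structures}, arXiv:1811.01037.

\bibitem{KYZ} G.~Khan, B.~Yang and F.~Zheng, \emph{The set of all orthogonal complex structures on the flat $6$-tori}, Adv. Math. \textbf{319} (2017), 451--471.

\bibitem{OR} N.~R.~O'Brian and J.~H.~Rawnsley, \emph{Twistor spaces}, Ann. Global Anal. Geom. \textbf{3} (1985), 29--58.

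\bibitem{PR} R.~Ponge and H.~Reckziegel, \emph{Twisted products in pseudo-Riemannian geometry}, Geom. Dedicata \textbf{48} (1993), 15--25.

\bibitem{Sal91} S.~Salamon, \emph{Special structures on four-manifolds}, Riv. Mat. Univ. Parma (4) \textbf{17*} (1991), 109--123.

\bibitem{Sal96} S.~Salamon, \emph{Orthogonal complex structures}, Differential geometry and applications (Brno, 1995), Masaryk Univ., Brno, 1996, 103--117.

\bibitem{SV} S.~Salamon and J.~Viaclovsky, \emph{Orthogonal complex structures on domains in $\R^4$}, Math. Ann. \textbf{343} (2009), 853--899.

\bibitem{WYZ} Q.~Wang, S.-T.~Yau and F.~Zheng, \emph{Orthogonal complex structures on flat tori}, arXiv:2609.08238.

\end{thebibliography}

\end{document}
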